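\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\sO{{\mathcal O}}
\newcommand\sA{{\mathcal A}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sH{{\mathcal H}}
\newcommand\sL{{\mathcal L}}
\newcommand\sT{{\mathcal T}}
\newcommand\rz{{\mathbf Z}}
\newcommand\rQ{{\mathbf Q}}
\newcommand\rc{{\mathbf C}}
\newcommand\rd{{\mathbf D}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\so{{\mathfrak{so}}}
\newcommand\pt{{\rm pt}}
\newcommand\id{{\rm id}}
\newcommand\db{{\bar\partial}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
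\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\str}{str}

\title[Derived equivalence and abelian factors]{Derived equivalence and abelian factors of symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 14J42, 14F35}
\keywords{Derived invariants, Beauville--Bogomolov decomposition, augmented irregularity, semiregularity}

\begin{document}

\begin{abstract}
We prove that derived equivalent smooth projective varieties carrying a holomorphic symplectic form have isogenous abelian factors in their Beauville--Bogomolov decompositions. In particular, they have the same augmented irregularity and commensurable fundamental groups, and if one of them is an \'etale quotient of an abelian variety, then so is the other. The case of fourfolds answers a question of Leijnse.
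\end{abstract}
\maketitle

\section{Introduction}

Two smooth projective complex varieties $X$ and $Y$ are \emph{derived equivalent} if their bounded derived categories of coherent sheaves $\rd(X)$ and $\rd(Y)$ are equivalent. Such varieties may have different fundamental groups \cite{Sch}. On the other hand, Popa and Schnell \cite{PS} proved that their Albanese varieties are isogenous. It is an open problem whether the irregularity that appears only on finite \'etale covers is preserved as well, that is, whether the \emph{augmented irregularity}
$$\widetilde q(X)\;=\;\sup\,\{\,q(X')\;|\;X'\to X \mbox{ is a connected finite \'etale cover}\,\}$$
is a derived invariant. The difficulty is that a cover of $X$ has no evident counterpart on $Y$. The argument of \cite{PS} rests on the invariance of $\Aut^0(X)\times\Pic^0(X)$, and this group can be trivial even when $X$ is covered by an abelian variety. In this paper we solve the problem for \emph{symplectic varieties}, by which we mean smooth projective varieties carrying an everywhere non-degenerate holomorphic $2$-form.

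A symplectic variety $X$ has a finite \'etale cover $A_X\times W$, where $A_X$ is an abelian variety and $W$ is a product of irreducible symplectic varieties \cite{Bea}. We call $A_X$ the \emph{abelian factor} of $X$. It is well defined up to isogeny and has dimension $\widetilde q(X)$.

\begin{theorem}\label{main}
Let $X$ be a symplectic variety and let $Y$ be a smooth projective variety with $\rd(X)\simeq\rd(Y)$. Then $A_X$ and $A_Y$ are isogenous. In particular, $\widetilde q(X)=\widetilde q(Y)$.
\end{theorem}

The statement makes sense because $Y$ is again symplectic, by a recent theorem of Abuaf \cite{Abu}. Huybrechts and Nieper-Wi{\ss}kirchen \cite{HN} had treated the two extreme cases, showing that being abelian and being irreducible symplectic are derived invariant properties. For arbitrary symplectic varieties, Taelman \cite{Tae} proved the invariance of the Looijenga--Lunts--Verbitsky (LLV) algebra, and Leijnse \cite{Lei} studied this algebra for quotients of products. The strongest result so far is Abuaf's, who proves that $X$ and $Y$ have isomorphic homological motives, compatibly with cup products. Since $A_X=0$ if and only if $\chi(\sO_X)\neq0$, this settles Theorem \ref{main} when $A_X=0$.

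All these invariants are cohomological. The cohomology of $(A_X\times W)/G$ retains only the $G$-invariant classes, and an abelian surface on which $G$ acts through $\pm1$ contributes to it much as a K3 surface does. Accordingly, Leijnse \cite[Remark 7.19]{Lei} asks whether the two types of symplectic fourfolds with infinite fundamental group can be derived equivalent to each other, and observes that the LLV algebras seem to allow this. Theorem \ref{main} gives the answer.

\begin{cor}\label{four}
A symplectic \'etale quotient of an abelian fourfold is never derived equivalent to an \'etale quotient of the product of an abelian surface and a K3 surface.
\end{cor}

We obtain the isogeny of Theorem \ref{main} from the support of a Fourier--Mukai kernel. Composing the equivalence with a pushforward and a partial Fourier transform gives a functor $\rd(A'\times W)\to\rd(Y)$, with $A'$ isogenous to $A_X$. The support of its kernel may well be the whole of $A'\times W\times Y$. We make it smaller by deforming the kernel in a gerby direction and in a twistor direction at once. The following statement records the outcome. We write $\iota_\mu$ for the contraction with $\mu$, and refer to \S\ref{secsemi} for semiregularity.

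\begin{theorem}\label{limit}
Let $M$ be a smooth projective variety with a K\"ahler metric, and let $\mu\in\sA^{0,1}(T_M)$ and $B_1,B_2\in\sA^{0,2}(M)$ be parallel. Let $\sF\in\rd(M)$ be semiregular and such that
$$\iota_\mu\ch(\sF)=B_1\wedge\ch(\sF)\quad\mbox{ and }\quad B_2\wedge\ch(\sF)=0\quad\mbox{ in } H^*(M,\rc).$$
Then $[\sF]\in K_0(M)$ is an integral combination of classes of coherent sheaves with equidimensional supports, whose support cycles $Z$ satisfy $\iota_\mu[Z]=0$ and $B_2\wedge[Z]=0$.
\end{theorem}

In our situation, the two conditions force a component of one of these cycles to induce a local isometry between $A'$ and a local factor of $Y$. That factor is therefore flat.

The idea of simplifying a kernel by a formal twistor deformation is due to Huybrechts, Macr\`i and Stellari \cite{HMS}, and deformations of kernels in gerby directions were studied by Toda \cite{Tod}. The passage from cohomological identities to a local isometry is a variant of Verbitsky's argument for trianalytic subvarieties \cite{Ver1}.

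We deduce the consequences for fundamental groups in \S\ref{secpi}. In \S\ref{secfurther} we extend Theorem \ref{main} to some non-symplectic varieties and indicate what remains open.

\section{Background material}

\subsection{Notation}
We work over $\rc$. An equivalence $\Phi\colon\rd(X)\to\rd(Y)$ has a kernel $\sF$ by \cite{Orl}. For any functor $\Phi$ with kernel $\sF$, we denote by $\Phi^H$ the map on rational cohomology given by the correspondence $v(\sF)=\ch(\sF)\sqrt{\td}$. The class of a point of $X$ is $\pt_X$, and $L_a$ is the multiplication by $a$.

We say that $H^{p,q}$ has \emph{level} $q-p$, and that an operator has level $k$ if it raises the level by $k$. The maps $\Phi^H$ preserve levels. The contraction $\iota_\mu$ with $\mu\in\sA^{0,1}(T)$ is an even derivation of bidegree $(-1,1)$, so it has level $2$.

For an abelian variety $A$, the quadratic space $V_A=H^1(A,\rQ)\oplus H_1(A,\rQ)$ acts on $H^*(A,\rQ)$ by wedge products and contractions. This makes $H^*(A,\rQ)$ the spin representation of $\so(V_A)=\wedge^2V_A$. The annihilator of $\pt_A$ in $V_A$ is $H^1(A,\rQ)$, so $\pt_A$ is a pure spinor. If $\Psi\colon\rd(A')\to\rd(A)$ is an equivalence, then conjugation by $\Psi^H$ carries $V_{A'}$ to $V_A$ (\emph{cf}. \cite[\S4]{GLO}).

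\subsection{The LLV algebra}
A class $a\in H^2(X,\rQ)$ with the hard Lefschetz property determines an $\mathfrak{sl}_2$-triple $(L_a,h,\Lambda_a)$, where $h$ is the degree operator. These triples generate the \emph{LLV algebra} $\fg(X)\subset\End H^*(X,\rQ)$.

Let $X$ be symplectic. Choose a Galois \'etale cover $\pi\colon A\times W\to X$ as in the Introduction, with group $G$. Since $A$ is the Albanese variety of $A\times W$ and $\Aut(W)$ is discrete, $G$ acts on each factor separately. Let $\fg_A\subset\so(V_A)$ be the Lie algebra generated by the triples of the hard Lefschetz classes in $H^2(A,\rQ)^G$, and define $\fg_W\subset\End H^*(W,\rQ)$ in the same way. Both algebras commute with $G$, and their complexifications are graded by level. They are semisimple by \cite[\S1]{LL}. By the description of the LLV algebras of abelian and irreducible symplectic varieties \cite{LL,Ver2}, they lie in degrees $-2,0,2$, and their parts of degree $2$ are $H^2(A,\rQ)^G$ and $H^2(W,\rQ)^G$.

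\begin{lemma}\label{llv}
\begin{enumerate}
\item[(i)] Restriction to $G$-invariants is an isomorphism $\fg_A\times\fg_W\simeq\fg(X)$. In particular, $\fg(X)_2=H^2(X,\rQ)$.
\item[(ii)] The stabilizer of the line $\rc\,\pt_X$ is the parabolic subalgebra $\fg(X)_{\geq0,\rc}$, whose nilradical is $H^2(X,\rc)$.
\item[(iii)] The $\fg(X)_\rc$-module generated by $\pt_X$ is irreducible and contains $H^{n,0}(X)$, where $n=\dim X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $a\mapsto\Lambda_a$ is rational, so $\fg(X)$ is generated by the triples of general classes $a=a_A+a_W$. For these, $\Lambda_a$ is the restriction of $\Lambda_{a_A}+\Lambda_{a_W}$. Rescaling $a_A$, we see that the image of $\fg_A\times\fg_W$ is exactly $\fg(X)$. The kernel is a graded ideal. It vanishes in degree $2$, hence in degree $-2$ by $\mathfrak{sl}_2$-theory. It therefore commutes with the generators, and is zero by semisimplicity.

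The Weyl element of an $\mathfrak{sl}_2$-triple exchanges $\fg(X)_2$ with $\fg(X)_{-2}$, and $\rc\,1$ with $\rc\,\pt_X$. No non-zero element of $\fg(X)_2$ kills $1$, and (ii) follows. Thus $\pt_X$ is a highest weight vector and generates an irreducible module. This module contains $1$, hence the top power of a symplectic form.
\end{proof}

We will use \cite[Proposition 3.5]{Abu} and \cite[Theorem A]{Tae} in the following form.

\begin{theorem}[Abuaf, Taelman]\label{AT}
Let $X$ be symplectic, let $Y$ be smooth and projective, and let $\Phi\colon\rd(X)\to\rd(Y)$ be an equivalence. Then $Y$ is symplectic, and $\Phi^H\fg(X)(\Phi^H)^{-1}=\fg(Y)$.
\end{theorem}

\subsection{Semiregularity}\label{secsemi}
Let $M$ be smooth and projective. An object $\sF\in\rd(M)$, with Atiyah class ${\rm At}(\sF)$, is \emph{semiregular} if the map
$${\rm sr}\colon\Ext^2(\sF,\sF)\to\bigoplus_qH^{q+2}(M,\Omega^q_M),\qquad x\mapsto{\rm tr}\big(x\circ\exp{\rm At}(\sF)\big)$$
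is injective. We need two results of Buchweitz and Flenner.
\begin{enumerate}
\item[(S1)] Up to the Hochschild--Kostant--Rosenberg isomorphism, ${\rm sr}$ is the degree two part of an $HH^*(M)$-linear map $\Ext^*(\sF,\sF)\to HH_{-*}(M)$ sending the identity to $\ch(\sF)$ (\cite[\S6]{BF2}).
\item[(S2)] Let $F$ be a coherent sheaf, and let $o_\mu(F)\in\Ext^2(F,F)$ be the obstruction to extending $F$ to the first order deformation $\mu\in H^1(M,T_M)$. The $q$-th component of ${\rm sr}(o_\mu(F))$ is $\iota_\mu\ch_{q+1}(F)$, up to a non-zero constant depending only on $q$ (\cite[\S4]{BF1}).
\end{enumerate}
For $B\in H^2(M,\sO_M)$, the $q$-th component of ${\rm sr}(B\cdot\id_F)$ is $B\wedge\ch_q(F)$ up to such a constant, directly from the definition.

\begin{lemma}\label{semi}
Let $\widetilde X$, $X'$, $X$ and $Y$ be smooth projective varieties with trivial canonical bundles. Let $\pi\colon\widetilde X\to X$ be finite \'etale, and let $\Psi\colon\rd(X')\to\rd(\widetilde X)$ and $\Phi\colon\rd(X)\to\rd(Y)$ be equivalences. Then the kernel $\sF$ of $\Theta=\Phi\circ\pi_*\circ\Psi$ is semiregular.
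\end{lemma}

\begin{proof}
The kernel of $\pi_*$ is $(\id\times\pi)_*\sO_\Delta$. As $\Delta$ is a connected component of $\widetilde X\times_X\widetilde X$, the self-extensions of this kernel are $HH^*(\widetilde X)$. Composing with the two equivalences, we find that the action on the first factor is an isomorphism $HH^2(X')\simeq\Ext^2(\sF,\sF)$.

Suppose that $x\in HH^2(X')$ is killed by ${\rm sr}$. Then $(x\otimes1)\cap\ch(\sF)=0$ by (S1). Let $n=\dim X$. The K\"unneth component of $\ch(\sF)$ in $H^*(X')\otimes H^{0,n}(Y)$ lies in $H^{n,0}(X')\otimes H^{0,n}(Y)$ and agrees with that of $v(\sF)$. It is non-zero, since $\Theta^H$ is an isomorphism on $H^{0,n}$. Hence $x$ kills the volume form of $X'$. This form generates $HH_*(X')$ freely over $HH^*(X')$, so $x=0$.
\end{proof}

\section{Semiregular complexes and parallel deformations}

In this section we prove Theorem \ref{limit}. Let $M$ and $\mu$ be as in its statement, let $B$ be a parallel $(0,2)$-form, and write $\iota=\iota_\mu$. Since $\mu$ is parallel, $\iota$ commutes with $\db$ and with $[\partial,\iota]$. The operators $\iota$ and $B\wedge$ commute with each other and, being parallel, with the harmonic projection $\mathbf H$. For a formal variable $t$ we thus have
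$$e^{-t\iota}\,d\,e^{t\iota}=\partial+\db_t,\qquad\mbox{where }\ \db_t=\db+t[\partial,\iota],\qquad\mbox{and}\qquad\db_tB=0.$$
The kernel $\sO_t$ of $\db_t$ on $C^\infty_M[[t]]$ is a formal deformation of $\sO_M$ with Kodaira--Spencer class $\pm[\mu]$.

\subsection{Deformation to all orders}
Represent $\sF\in\rd(M)$ by a bounded complex $(E,\delta)$ of vector bundles. Choose a connection $\nabla=\nabla'+\db_E$ on each term. Then $e^{-t\iota}\nabla e^{t\iota}=\nabla'+\nabla''_t$, where $\nabla''_t$ is a $\db_t$-connection. We grade $\sL=\sA^{0,*}(\End E)$ by total degree. Let $c$ be the harmonic part of $\str\exp(\nabla^2)$, whose component of degree $2q$ represents $(-2\pi i)^q\ch_q(\sF)$.

The next lemma is an instance of the principle that semiregularity annihilates obstructions \cite{BF1,Pri,BLM}. Since we need it for a formal gerbe, we include a proof. It uses superconnections as in \cite{Qui,Blo}.

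\begin{lemma}\label{deform}
If $\sF$ is semiregular and $\iota c=B\wedge c$, then there is $a_t\in\sL^1[[t]]$ with $a_0=\delta$ such that $D_t=\nabla''_t+a_t$ satisfies $D_t^2=-tB$.
\end{lemma}

\begin{proof}
Suppose that $D_t^2+tB\equiv t^mo$ modulo $t^{m+1}$, with $m\geq1$ and $o\in\sL^2$. The identity $[D_t,D_t^2+tB]=0$ gives $[D_0,o]=0$, so $o$ defines a class in $\Ext^2(\sF,\sF)$. If $o=[D_0,x]$, then replacing $a_t$ by $a_t-t^mx$ solves the equation to the next order. It is therefore enough to show that ${\rm sr}[o]=0$.

Set $\mathbb A=D_t+\nabla'$ and $\varphi=\str\exp(\mathbb A^2+tB)$. As $\iota$ kills $(0,*)$-forms, $e^{t\iota}\mathbb Ae^{-t\iota}=\nabla+a_t$. This is an ordinary superconnection, so its Chern character form is cohomologous to $c$. Consequently
$$\mathbf H\varphi\;=\;e^{tB}e^{-t\iota}\,\mathbf H\str\exp\big((\nabla+a_t)^2\big)\;=\;e^{t(B-\iota)}c\;=\;c.$$
Give weight $q-p+k$ to $\sA^{p,q}(\End^kE)$. The three terms on the right of
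$$\mathbb A^2+tB\;=\;(D_t^2+tB)+[D_t,\nabla']+\nabla'^2$$
have weights $2$, $0$ and $-2$. Hence, modulo $t^{m+1}$, the component of level $2$ of $\varphi$ is $t^m\str(o\exp[D_0,\nabla'])$. Its harmonic part vanishes, because $c$ has level $0$. Since $[D_0,\nabla']$ represents the Atiyah class, we get ${\rm sr}[o]=0$.
\end{proof}

\subsection{Flat limits}
We now take the cohomology sheaves of the deformed complex, discard their $t$-torsion, and set $t=0$.

\begin{lemma}\label{flat}
Suppose that $D_t$ is as in the conclusion of Lemma \ref{deform}. Then $[\sF]\in K_0(M)$ is an integral combination of classes of coherent sheaves $F$ with equidimensional support such that $o_\mu(F)=\pm[B]\cdot\id_F$.
\end{lemma}

\begin{proof}
On a polydisc choose $u\in t\sA^{0,1}[[t]]$ with $\db_tu=tB$. Then $(\sA^{0,*}(E)[[t]],D_t+u)$ is a complex of $\sO_t$-modules. Its terms are fine, $t$-adically complete and without $t$-torsion, and its reduction modulo $t$ is quasi-isomorphic to $\sF$. By \cite[Theorems 1.2.5 and 1.6.4]{KS}, the sheaf $\sO_t$ is Noetherian and the cohomology sheaves $\sH^i$ of this complex are coherent.

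Two choices of $u$ differ locally by $\db_tf$ with $f\in tC^\infty_M[[t]]$, and multiplication by $e^f$ identifies the two complexes. Thus the $\sH^i$ are sheaves twisted by a $2$-cocycle with values in $1+t\sO_t$, whose first order term represents $\pm[B]$. Call a coherent sheaf twisted by this cocycle \emph{flat} if it has no $t$-torsion. If $\sG$ is flat, then $F=\sG/t\sG$ is a coherent sheaf on $M$, and $\sG/t^2\sG$ is a system of local first order deformations of $F$. The obstruction $o_\mu(F)$ is computed by the failure of the cocycle condition for this system. Hence $o_\mu(F)=\pm[B]\cdot\id_F$.

Let $\sT^i\subset\sH^i$ be the $t$-torsion. It is killed by a power of $t$, so the kernel and the cokernel of $t$ on $\sT^i$ have the same class in $K_0(M)$. The exact sequences
$$0\to\sH^i/t\sH^i\to H^i(\sF)\to\ker(t\,|\,\sT^{i+1})\to0$$
then give $[\sF]=\sum_i(-1)^i[\sG^i/t\sG^i]$, where the sheaves $\sG^i=\sH^i/\sT^i$ are flat.

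It remains to make the supports equidimensional. Let $\sG\neq0$ be flat, and let $k$ be the codimension in $M$ of the support of $\sG/t\sG$. Let $\sG'$ and $\sG''$ be the kernel and the image of the natural map
$$\sG\to\mathcal Ext^k\big(\mathcal Ext^k(\sG,\sO_t),\sO_t\big).$$
The stalks of $\sO_t$ are regular local rings. Hence this map is an isomorphism at the primes of height $k$, and all associated primes of its target have height $k$ (\emph{cf}. \cite[\S1.1]{HL}). The associated primes of $\sG''$ are therefore minimal primes of $\sG$ of height $k$, and they do not contain $t$. So $\sG''$ is flat, and the support of $\sG''/t\sG''$ has pure codimension $k$ by the principal ideal theorem. The sheaf $\sG'$ is flat, its reduction has support of codimension greater than $k$, and $[\sG/t\sG]=[\sG'/t\sG']+[\sG''/t\sG'']$. We conclude by descending induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
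For every $s\in\rc$, Lemmas \ref{deform} and \ref{flat} apply to $B=-2\pi i(B_1+sB_2)$. By (S2), each of the resulting sheaves $F$ satisfies
\begin{equation}\label{first}
\iota_\mu\ch_{q+1}(F)\;=\;\pm\epsilon_q\,(B_1+sB_2)\wedge\ch_q(F)\qquad\mbox{for all }q,
\end{equation}
with universal constants $\epsilon_q\neq0$. Given rational classes $x$ and $z$ with $B_2\wedge z\neq0$, at most two values of $s$ satisfy $\iota_\mu x=\pm\epsilon_q(B_1+sB_2)\wedge z$. Choose $s$ outside the countable set of values obtained in this way. Then \eqref{first} forces $B_2\wedge\ch_q(F)=0$ for all $q$.

If the support cycle $Z$ of $F$ has codimension $k$, then $\ch_k(F)=[Z]$ and $\ch_{k-1}(F)=0$. So $B_2\wedge[Z]=0$, and \eqref{first} with $q=k-1$ gives $\iota_\mu[Z]=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\Phi\colon\rd(X)\to\rd(Y)$ be an equivalence. By Theorem \ref{AT} the roles of $X$ and $Y$ are symmetric, so we may assume that $\dim A_X\geq\dim A_Y$. We keep the cover $\pi\colon A\times W\to X$ of Lemma \ref{llv}, and set $g=\dim A$. This number is even, and we may assume that it is positive.

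Let $\fa$ and $\fb$ be the ideals of $\fg(Y)$ corresponding to $\fg_A$ and $\fg_W$ under $\Phi^H$. Their parts of degree $2$ give a decomposition of Hodge structures $H^2(Y,\rQ)=\fa_2\oplus\fb_2$.

\subsection{Matching the point classes}

\begin{prop}\label{normal}
There are an abelian variety $A'$ isogenous to $A$, a functor $\Theta\colon\rd(A'\times W)\to\rd(Y)$ with semiregular kernel $\sF$, and a homomorphism of rational Lie algebras $\rho\colon\fa\to\so(V_{A'})$ preserving levels, with the following properties.
\begin{enumerate}
\item[(i)] $\xi\circ\Theta^H=\Theta^H\circ(\rho(\xi)\otimes1)$ for all $\xi\in\fa$.
\item[(ii)] $\Theta^H(\pt_{A'}\otimes w)\neq0$ for some $w\in H^*(W,\rQ)$.
\item[(iii)] If $\xi\in\fa_\rc$ kills $\pt_Y$, then $\rho(\xi)$ kills $\pt_{A'}$.
\item[(iv)] $\rho(\fa_2)\subset H^2(A',\rQ)$. For $x\in\fa_{2,\rc}$ and $k\geq1$ we have $x^k=0$ if and only if $\rho(x)^k=0$. Moreover, $x^g\neq0$ for some $x\in\fa_{2,\rc}$.
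\end{enumerate}
\end{prop}

\begin{proof}
The map $\Phi^H$ sends $H^{n,0}(X)$ to $H^{n,0}(Y)$. By Theorem \ref{AT} and Lemma \ref{llv}, the classes $\pt_X$ and $(\Phi^H)^{-1}\pt_Y$ are therefore highest weight vectors, for possibly different Borel subalgebras, of one irreducible module. Hence there is an element $\gamma=(\gamma_A,\gamma_W)$ of the product of the connected complex groups generated by $\fg_A$ and $\fg_W$ such that $\Phi^H\gamma(\pt_X)\in\rc\,\pt_Y$. Pulling back to the cover, we obtain
$$\pi^*(\Phi^H)^{-1}\pt_Y\;=\;v\otimes w,\qquad v\in\rc\,\gamma_A(\pt_A).$$
The left side is rational and of level $0$, so we may take $v$ and $w$ rational. Each of them is homogeneous for the level, hence of level $0$.

The class $v$ is a pure spinor. By \cite[Chapter III]{Che} it has the form $e^\ell\wedge\nu$, where $\ell\in H^2(A,\rQ)$ and $\nu$ is a non-zero decomposable class. As $v$ is a Hodge class, $\nu$ is a multiple of the class of an abelian subvariety $A_1$, and $\ell|_{A_1}$ has type $(1,1)$. Let $A_2$ be a complementary abelian subvariety. Compose $\pi$ with the isogeny $A_1\times A_2\to A$, $(x_1,x_2)\mapsto Nx_1+x_2$, where $N$ is sufficiently divisible, and call the new \'etale cover $\pi'$. We identify the rational cohomologies of $A$ and $A_1\times A_2$ by pullback. Then $v$ is a multiple of $\ch(L)\otimes\pt_{A_2}$ for some line bundle $L$ on $A_1$.

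Put $A'=\widehat A_1\times A_2$. Let $\Psi\colon\rd(A')\to\rd(A_1\times A_2)$ be Mukai's equivalence \cite{Muk} in the first variable, followed by the tensor product with $L$. After rescaling $v$ and $w$ we have $\Psi^H(\pt_{A'})=v$. Define
$$\Theta=\Phi\circ\pi'_*\circ(\Psi\boxtimes\id),\qquad\rho(\xi)=(\Psi^H)^{-1}\,\widetilde\xi\;\Psi^H,$$
where $\widetilde\xi\in\fg_A$ corresponds to $\xi$. The kernel of $\Theta$ is semiregular by Lemma \ref{semi}.

Since $\fg_A$ commutes with $G$, it commutes with the pullback and the pushforward in cohomology. This proves (i). It also shows that the map $j=(\Psi^H\otimes1)^{-1}\pi'^*(\Phi^H)^{-1}$ satisfies $j\circ\xi=(\rho(\xi)\otimes1)\circ j$. Now (ii) and (iii) follow from $j(\pt_Y)=\pt_{A'}\otimes w$ and $\Theta^H\circ j=\deg\pi'$.

By Lemma \ref{llv}(ii), conjugation by $\Phi^H\gamma$ carries $H^2(X,\rc)$ to $H^2(Y,\rc)$, and hence $H^2(A,\rc)^G$ to $\fa_{2,\rc}$. If it carries $a$ to $x$, then $L_a$ and $L_x$ are conjugate operators, and $\rho(x)=\zeta L_a\zeta^{-1}$ with $\zeta=(\Psi^H)^{-1}\gamma_A$. Conjugation by $\zeta$ carries $V_{A,\rc}$ to $V_{A',\rc}$. As $\zeta(\pt_A)\in\rc\,\pt_{A'}$, it carries $H^1(A,\rc)$ to $H^1(A',\rc)$. So $\rho(x)$ is a $2$-form of the same rank as $a$. This gives (iv), where for the last assertion we take $a$ to be an invariant ample class.
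\end{proof}

\subsection{A parallel subbundle}
Choose a Ricci-flat K\"ahler metric on $Y$, with K\"ahler form $\omega$. Holomorphic forms are parallel by Bochner's principle. The polar decomposition of a symplectic form therefore yields a parallel complex structure $J$ making the metric hyperk\"ahler. Let $\sigma$ be the associated holomorphic symplectic form. Denote by $\beta$ and $\tau$ the harmonic representatives of the components of $[\omega]$ and $[\sigma]$ in $\fa_{2,\rc}$. We regard
$$\alpha=\rho(\beta)\in H^{1,1}(A')\quad\mbox{ and }\quad\theta=\rho(\tau)\in H^{2,0}(A')$$
as constant forms on $A'$. Note that $\alpha$ is real.

\begin{prop}\label{parallel}
There is a parallel $J$-invariant subbundle $S\subset T_Y$ of complex rank $g$ such that $\beta$ and $\tau$ agree with $\omega$ and $\sigma$ on $S$, and have kernel $S^\perp$. The forms $\alpha$ and $\theta$ are non-degenerate. Moreover, there is a parallel $\kappa\in\sA^{0,1}(T_Y)$ such that $\iota_\kappa\in\fa_\rc$ and $\iota_\kappa\tau=\beta$.
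\end{prop}

\begin{proof}
On a hyperk\"ahler vector space, the operator $[L_{\bar\sigma},\Lambda_\omega]$ is a derivation of bidegree $(-1,1)$ which sends $\sigma$ to a non-zero multiple of $\omega$. On $Y$ this operator is parallel and lies in $\fg(Y)_\rc$. It preserves $\fa_{2,\rc}$ and $\fb_{2,\rc}$, so it sends $\tau$ to a non-zero multiple of $\beta$. Since $\tau$ is holomorphic, both forms are parallel.

Write $\beta=\omega(e\,\cdot,\cdot)$, where $e$ is a parallel self-adjoint endomorphism, and let $D_e$ be the derivation that $e$ induces on forms. Up to an additive constant, $D_e$ equals $[L_\beta,\Lambda_\omega]$, which is the component of $h$ in $\fa$. Thus $D_e$ acts by $2$ on $\fa_2$ and by $0$ on $\fb_2$.

Parallel forms are determined by their classes. Hence $D_e\beta=2\beta$ holds as an identity of forms, which means that $e^2=e$. Let $S$ be the image of $e$. Decompose $\sigma=\sigma_2+\sigma_1+\sigma_0$ into eigenvectors of $D_e$, indexed by their eigenvalues. The identities $D_e\sigma=2\tau$ and $D_e\tau=2\tau$ give $\sigma_1=0$ and $\tau=\sigma_2$. So $S$ is $J$-invariant, and $\beta$ and $\tau$ have the stated form. The first sentence of the proof, applied to $S$, shows that a multiple of $[L_{\bar\tau},\Lambda_\omega]\in\fa_\rc$ is a contraction $\iota_\kappa$ as required.

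Let $r$ be the rank of $S$. We use Proposition \ref{normal}(iv). As $\beta^r\neq0$, we have $\alpha^r\neq0$, so $r\leq g$. Conversely, a non-zero class $x^g$ with $x\in\fa_{2,\rc}$ is an eigenvector of $D_e$ with eigenvalue $2g$, so $g\leq r$. Therefore $r=g$ and $\alpha^g\neq0$. Likewise $\tau^{g/2}\neq0$ gives $\theta^{g/2}\neq0$.
\end{proof}

\subsection{The correspondence}
Let $M=A'\times W\times Y$, endowed with the product of a flat metric on $A'$, a K\"ahler metric on $W$, and the chosen metric on $Y$. Let $\eta$ be its K\"ahler form. We omit pullbacks to $M$ from the notation.

\begin{prop}\label{cycle}
There is an effective equidimensional cycle $Z$ on $M$, one of whose components dominates $A'$, such that
$$(\tau-\theta)\wedge[Z]=0\quad\mbox{ and }\quad(\beta-\alpha)\wedge[Z]=0\quad\mbox{ in }H^*(M,\rc).$$
\end{prop}

\begin{proof}
An element of level $2$ in $\so(V_{A'})_\rc$ is the sum of a multiplication by a $(0,2)$-form, a contraction with an element of $H^1(A',T_{A'})$, and a contraction with a bivector. It kills $\pt_{A'}$ only if the bivector is zero. As $\iota_\kappa$ kills $\pt_Y$, Proposition \ref{normal}(iii) gives
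$$\rho(\iota_\kappa)=\iota_{\kappa'}+L_{B_1}$$
with constant tensors $\kappa'$ and $B_1$ on $A'$. Applying $\rho$ to $[\iota_\kappa,L_\tau]=L_\beta$, we obtain $\iota_{\kappa'}\theta=\alpha$.

The tensors $\mu=\kappa+\kappa'$, $B_1$ and $B_2=\bar\tau-\bar\theta$ are parallel on $M$. The derivation $\iota_{\kappa'}$ is skew for the Poincar\'e pairing. Hence Proposition \ref{normal}(i), applied to $\iota_\kappa$ and to $L_{\bar\tau}$, reads
$$\iota_\mu v(\sF)=B_1\wedge v(\sF)\quad\mbox{ and }\quad B_2\wedge v(\sF)=0.$$
The bundle $T_M$ extends to every deformation of $M$, so $\iota_\mu$ kills $\sqrt{\td(M)}$ by (S2). The same two identities therefore hold for $\ch(\sF)$, and Theorem \ref{limit} applies.

By Proposition \ref{normal}(ii) we have $\pt_{A'}\wedge\ch(\sF)\neq0$. So at least one of the sheaves provided by Theorem \ref{limit} has support dominating $A'$. Let $Z$ be its support cycle. The conjugate of $B_2\wedge[Z]=0$ is the first identity of the statement. Applying $\iota_\mu$ to it and using $\iota_\mu[Z]=0$, we get the second.
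\end{proof}

\begin{prop}\label{isometry}
The form $\alpha$ is positive definite. If $\Gamma$ is a component of $Z$ dominating $A'$, then $\theta=\tau$ and $\alpha=\beta$ on the smooth locus of $\Gamma$.
\end{prop}

\begin{proof}
Let $d\geq g$ be the dimension of $Z$. By Proposition \ref{cycle}, the integral over $Z$ of $(\tau-\theta)(\bar\tau-\bar\theta)\eta^{d-2}$ is zero. The integrand is a positive multiple of the squared norm of the restriction of $\tau-\theta$. Hence $\theta=\tau$ on every component of $Z$.

The forms $\alpha^g$ and $\beta^g$ are non-zero constant multiples of $(\theta\bar\theta)^{g/2}$ and $(\tau\bar\tau)^{g/2}$, respectively. So there is a constant $\lambda\neq0$ such that $\alpha^g=\lambda\beta^g$ on every component. These forms are non-zero exactly on the components dominating $A'$. As $\beta$ is semipositive, Proposition \ref{cycle} gives
$$\int_Z\alpha^g\eta^{d-g}=\int_Z\beta^g\eta^{d-g}>0,$$
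and so $\lambda=1$.

Choose linear coordinates on $A'$ in which $\alpha=\sum_k\varepsilon_kx_k$, where $x_k=i\,dz_k\wedge d\bar z_k$ and $\varepsilon_k=\pm1$. Then $g\,\alpha^{g-1}x_k=\varepsilon_k\alpha^g$, and therefore
$$\varepsilon_k\int_Z\alpha^g\eta^{d-g}=g\int_Z\beta^{g-1}x_k\,\eta^{d-g}\geq0.$$
Thus $\alpha$ is positive definite.

Finally, Proposition \ref{cycle} gives
\begin{equation}\label{amgm}
\int_Z(\alpha^{g-1}\beta-\alpha^g)\,\eta^{d-g}=0.
\end{equation}
On a component not dominating $A'$ we have $\alpha^g=0$, so the integrand is non-negative. Let $z$ be a general point of a dominant component $\Gamma$. The form $\theta=\tau$ has rank $g$ on $T_z\Gamma$. Hence the projections of $T_z\Gamma$ to $T_{A'}$ and to $S$ are surjective and have the same kernel. On the common quotient, $\alpha$ and $\beta$ are positive definite, and the eigenvalues $\lambda_1,\dots,\lambda_g$ of $\beta$ with respect to $\alpha$ have product $1$. The integrand at $z$ is
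$$\Big(\frac{\lambda_1+\dots+\lambda_g}{g}-1\Big)\,\alpha^g\eta^{d-g}.$$
By the inequality between the arithmetic and geometric means, this is non-negative, and it vanishes only if all the $\lambda_k$ equal $1$. So \eqref{amgm} forces $\alpha=\beta$ on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\widetilde Y=A_Y\times Y_1\times\dots\times Y_m\to Y$ be a finite \'etale cover with the $Y_i$ irreducible symplectic. The pullback of the metric is a product metric, with holonomy group $\prod_i{\rm Sp}(\frac12\dim Y_i)$. The pullback of $S$ is holonomy invariant. It therefore equals $S_0\oplus\bigoplus_{i\in I}T_{Y_i}$, for a linear subspace $S_0\subset{\rm Lie}(A_Y)$ and a subset $I\subset\{1,\dots,m\}$. Thus $\beta$ is locally the pullback of the K\"ahler form of the $g$-dimensional manifold $P=S_0\times\prod_{i\in I}Y_i$.

Let $\widetilde\Gamma\subset A'\times W\times\widetilde Y$ be an irreducible component of the preimage of $\Gamma$. By Proposition \ref{isometry}, near a general point of $\widetilde\Gamma$ the projections to $A'$ and to $P$ are submersions with the same fibers. They induce a holomorphic isometry from an open subset of the flat manifold $(A',\alpha)$ onto an open subset of $P$. The metric of each $Y_i$ is real analytic and not flat, so $I=\emptyset$.

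We get $g=\dim S_0\leq\dim A_Y\leq g$, and therefore $S_0={\rm Lie}(A_Y)$. The image of $\widetilde\Gamma$ in $A'\times A_Y$ is now an irreducible subvariety of dimension $g$. An open subset of it is the graph of a local isometry between flat metrics, which is an affine map. Hence this image is a translate of an abelian subvariety, whose projections to $A'$ and to $A_Y$ are isogenies.
\end{proof}

Corollary \ref{four} follows at once, since the two fourfolds have abelian factors of dimensions $4$ and $2$.

\section{Applications to the fundamental group}\label{secpi}

Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. In this section $X$ is symplectic, and $Y$ is a smooth projective variety with $\rd(X)\simeq\rd(Y)$.

\begin{cor}
The groups $\pi_1(X)$ and $\pi_1(Y)$ are commensurable.
\end{cor}

\begin{proof}
By Theorem \ref{main}, both contain $\rz^{2\widetilde q(X)}$ as a subgroup of finite index.
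\end{proof}

\begin{cor}
If $X$ is an \'etale quotient of an abelian variety, then $X$ and $Y$ are \'etale quotients of the same abelian variety. In particular, $Y$ is aspherical and contains no rational curves.
\end{cor}

\begin{proof}
We have $\dim A_Y=\dim X=\dim Y$, so $A_Y$ covers $Y$. An isogeny $A_X\to A_Y$ makes $A_X$ a cover of $Y$ as well.
\end{proof}

\begin{rmk}
These statements are non-trivial even when $q(X)=0$. Let $T_1,T_2,T_3$ be abelian surfaces, with points $p_i\in T_i$ of order two. The involutions
$$(x_1,x_2,x_3)\mapsto(x_1+p_1,-x_2,-x_3)\quad\mbox{ and }\quad(x_1,x_2,x_3)\mapsto(-x_1,x_2+p_2,-x_3+p_3)$$
generate a free symplectic action of $(\rz/2)^2$ on $T_1\times T_2\times T_3$. The quotient $X$ has $\widetilde q(X)=6$, while $\Aut^0(X)\times\Pic^0(X)$ is trivial.
\end{rmk}

\section{Further results}\label{secfurther}

The abelian factor is defined, up to isogeny, for every smooth projective variety with torsion canonical bundle. Following \cite{Abu}, call a variety \emph{stably symplectic} if its product with some smooth projective variety is symplectic.

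\begin{theorem}
Let $X$ and $Y$ be derived equivalent smooth projective varieties. Suppose that $X$ has torsion canonical bundle and that its canonical cover is stably symplectic. Then $A_X$ and $A_Y$ are isogenous.
\end{theorem}

\begin{proof}
The canonical bundles of $X$ and $Y$ have the same order, and the equivalence lifts to the canonical covers \cite{BM}. We may therefore assume that $X\times U$ is symplectic for some $U$. Since $\rd(X\times U)\simeq\rd(Y\times U)$, Theorem \ref{main} shows that $A_X\times A_U$ and $A_Y\times A_U$ are isogenous. Poincar\'e's reducibility theorem allows us to cancel $A_U$.
\end{proof}

\begin{rmk}
We do not prove the invariance of $\widetilde q$ for all varieties with trivial canonical bundle. Our argument needs both Theorem \ref{AT} and the gerby deformations supplied by $H^2(Y,\sO_Y)$, so it does not apply to Calabi--Yau threefolds covered by abelian threefolds. Nor does it compare the irreducible symplectic factors of $X$ and $Y$, beyond showing that their dimensions have the same sum.
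\end{rmk}

\end{document}
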